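\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\Ell}{Ell}
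\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}
\title[Elliptic classes of $K$-orbit closures]{Elliptic classes of all $K$-orbit closures on $G/B$, and of degeneracy loci for flagged vector bundles with a bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equivariant elliptic class of every $K$-orbit closure on the flag variety $G/B$, for every complex symmetric pair $(G,K)$. This class is a meromorphic function of a weight. Its term of lowest degree is the fundamental class, and it degenerates to the motivic Hirzebruch class of the orbit. Operators of divided difference type do not suffice to compute it. For the orbits which they miss, we locate all poles of the class and express the residues through smaller orbits. For orthogonal and symplectic subgroups of $GL(n,\C)$ we also obtain closed formulas. These give the elliptic classes of the degeneracy loci of a flagged vector bundle with a symmetric or skew-symmetric form, which may be degenerate and may take values in any line bundle.
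\end{abstract}

\maketitle

Let $X$ be a smooth complex variety carrying a vector bundle $V$ of rank $n$, a complete flag of subbundles $F_\bullet$, and a symmetric or skew-symmetric form $\gamma$ on $V$ with values in a line bundle $L$. Each involution $b\in S_n$ (without fixed points, in the skew-symmetric case) determines a locus
\begin{equation}\label{eqn:locus}
D_b=\{x\in X\mid \rank(\gamma|_{F_i(x)\times F_j(x)})\le r_b(i,j)\text{ for all }i,j\},
\end{equation}
where $r_b(i,j)=\#\{k\le i\mid b(k)\le j\}$. For $\gamma$ nondegenerate and $L$ trivial, Wyser \cite{Wyser} gave a recursion for the fundamental class $[D_b]$. He obtained it by computing the equivariant fundamental classes of the closures of orthogonal and symplectic orbits on the flag variety of $GL(n,\C)$.

Here we compute a much finer invariant, the elliptic class of Borisov and Libgober \cite{BL03,BL05}. It depends on an elliptic curve, a number $h$, and a weight $\gl$ which records multiplicities along the boundary of the orbit. The fundamental class is its leading term. The motivic Hirzebruch class, and hence the Chern--Schwartz--MacPherson class, is a limit of it. Our results are the following.
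\begin{enumerate}
\item For \emph{every} symmetric pair $(G,K)$, classical or exceptional, an explicit recursion determines the elliptic classes of \emph{all} $K$-orbit closures on $G/B$, starting from the closed orbits (Theorem \ref{thm:main}).
\item For the pairs treated by Wyser, each class is given by a closed formula (Theorem \ref{thm:closed-formula} and Propositions \ref{prop:SO} and \ref{prop:Sp}).
\item These formulas compute the elliptic class of $D_b$ for every $b$, with $L$ arbitrary and $\gamma$ possibly degenerate, provided that $\gamma$ is transverse to the rank strata (Theorem \ref{thm:loci}).
\end{enumerate}

We recall what is known in this direction. Fundamental classes are well understood: see Brion \cite{Brion} for their Schubert expansions, and Wyser and Yong \cite{WY} and Marberg and Pawlowski \cite{MP26} for stable representatives in the classical types. Classes of structure sheaves of orthogonal and symplectic orbit closures are studied in \cite{WY,MP20,MW}. Promtapan and Rim\'anyi \cite{PR} computed Chern--Schwartz--MacPherson classes of the loci defined by the rank of $\gamma$ alone, and Jeon \cite{Jeon} computed motivic Hirzebruch classes of orthogonal and symplectic orbit closures for vexillary involutions. Elliptic classes of Schubert varieties were computed by Rim\'anyi and Weber \cite{RW}, and those of Borel orbits of square-zero matrices by Weber \cite{Weber}. The idea of letting the boundary multiplicities vary with a weight is taken from \cite{RW}, as is the elliptic divided difference operator $\sC_\ga$ used below.

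In \cite{RW} every class is reached from a simple one by the operators $\sC_\ga$, just as every fundamental class in \cite{Wyser} is reached from a closed orbit by divided differences. For elliptic classes of $K$-orbits this is impossible. The number of free parameters in $\gl$ increases along certain edges of the weak order, among them all edges of degree two, and $\sC_\ga$ cannot create a parameter. The operators only reduce the problem to orbits whose descents are all real, such as the dense orbit of $O(n,\C)$. The closure of such an orbit is smooth, but its boundary is in general far from having normal crossings.

The heart of the paper is Theorem \ref{thm:poles}, which handles these orbits without constructing a resolution of the boundary. It says that the class has only simple poles as a function of $\gl$, that they lie on hyperplanes indexed by the real roots, and that each residue is an explicit transform of the classes of one or two smaller orbits. The residue theorem on the elliptic curve then recovers the class. Several ingredients have familiar models. The reduction to a $\theta$-stable parabolic subgroup goes back to \cite{LV,Springer}. The auxiliary functional equation is analogous to those of $p$-adic spherical functions \cite{Sak}, and Lemma \ref{lem:conic}, on which it rests, is a relative of the McKay correspondence of \cite{BL05} for a group of order two. Moving a pole to a simple root by functional equations is a standard device for Eisenstein series.

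We work with complex coefficients, our formulas are not cancellation-free, and we do not treat spherical subgroups which are not symmetric.

Section 1 defines the classes and treats closed orbits and complex descents. Section 2 treats the remaining orbits and proves the general recursion. Section 3 contains the closed formulas for orthogonal and symplectic groups, and Section 4 translates them to degeneracy loci.

\section{Preliminaries}

\subsection{Notation}\label{ssec:notation}
Varieties are complex and quasi-projective. Let $G$ be a connected reductive group with simply connected derived group, $\theta$ an involution of $G$, and $K$ an open subgroup of $G^\theta$. The condition on $G$ loses no orbits: an involution of any connected reductive group lifts to such a finite cover, and the $K$-orbits on the flag variety are unions of orbits of the identity component of $K$.

Let $T\subset B$ be a $\theta$-stable maximal torus and Borel subgroup, $U$ the unipotent radical of $B$, and $W$ the Weyl group. As in \cite{Wyser}, the roots of $B$ are \emph{negative}. Let $\rho$ be half the sum of the positive roots. For $\gl\in\frt^*$ and a root $\gb$ we abbreviate
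\[ \gl_\gb=\langle\gl,\gb^\vee\rangle. \]
For a simple root $\ga$, the minimal parabolic subgroup $P_\ga$ contains a subgroup $G_\ga\cong SL(2,\C)$, in which $B\cap G_\ga$ is lower triangular and $\ga^\vee(t)=\operatorname{diag}(t,t^{-1})$. We put
\[ n_\ga(u)=\begin{pmatrix}0&1\\-1&u\end{pmatrix}\in G_\ga, \]
so that $u\mapsto n_\ga(u)B$ parametrizes the open $B$-orbit of $P_\ga/B$.

Fix $\tau$ in the upper half-plane, and let $q=e^{2\pi i\tau}$ and $\Gamma=2\pi i(\Z+\Z\tau)$. For $\omega=2\pi i(j+k\tau)\in\Gamma$ write $\ho=k$. Let $\Omega\ni 0$ be a set of representatives of $\Gamma/2\Gamma$. Define
\[ \vartheta(z)=(e^{z/2}-e^{-z/2})\prod_{k\ge1}\frac{(1-q^ke^z)(1-q^ke^{-z})}{(1-q^k)^2},\qquad
\delta(x,a)=\frac{\vartheta(x+a)}{\vartheta(x)\vartheta(a)}, \]
and $\zeta=\vartheta'/\vartheta$, $\wp=-\zeta'$. We use the classical identities
\begin{equation}\label{eqn:theta}
\begin{aligned}
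\delta(x,a+\omega)&=e^{-\ho x}\delta(x,a), &\zeta(a+\omega)&=\zeta(a)-\ho,\\
\delta(-x,-a)&=-\delta(x,a), &\qquad\delta(x,a)\delta(x,-a)&=\wp(x)-\wp(a).
\end{aligned}
\end{equation}
The coefficients of the power series $x\delta(x,a)=1+\zeta(a)x+\cdots$ have at most simple poles in $a$, all lying in $\Gamma$, and the residue of the series at $a=\omega$ is $xe^{-\ho x}$. We fix $h\in\C$ with $h\notin\Q\Gamma$, and denote by $\Ell$ the multiplicative characteristic class of the series $x\delta(x,h)$.

For a $T$-variety $Z$ let $\hH_T(Z)=\prod_k H_T^{2k}(Z;\C)$. A function with values in this ring is meromorphic if each of its graded components is. A character $\chi$ of $T$ is identified with $c_1^T(\C_\chi)$, and a $T$-stable divisor with its class. A rational function or form $f$ has \emph{weight} $\chi$ if $t^*f=\chi(t)f$ for $t\in T$. The divisor of a function of weight $\chi$ has class $\chi$.

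\begin{lemma}\label{lem:interpolation}
Let $\chi\in H^2_T(Z)$, and let $F:\C\to\hH_T(Z)$ be meromorphic, with $F(t+\omega)=e^{-\ho\chi}F(t)$ for $\omega\in\Gamma$. Suppose that its poles are simple, and are represented modulo $\Gamma$ by $t_1,\dots,t_k$, with residues $r_1,\dots,r_k$. Then
\[ \chi F(t)=\sum_j\chi\delta(\chi,t-t_j)\,r_j. \]
\end{lemma}
\begin{proof}
The function $u\mapsto\chi\delta(\chi,t-u)F(u)$ is $\Gamma$-periodic, so its residues add up to zero. Its residue at $u=t$ is $-\chi F(t)$.
\end{proof}

\subsection{Densities and the change of variables formula}
Let $Y$ be a closed $T$-stable subvariety of a smooth $T$-variety $M$. A \emph{model} is a smooth irreducible $T$-variety $Z$ with a projective equivariant morphism to $Y$. We write $\pi$ for its map to $M$. A \emph{density} on $Z$ is a formal product
\[ \mu=\sigma^hf_1^{s_1}\cdots f_k^{s_k}\qquad(s_j\in\C), \]
where $\sigma$ is a nonzero rational form of top degree and the $f_j$ are nonzero rational functions, all of them $T$-eigenvectors. Densities are manipulated by the usual rules for exponents, with nonzero constants ignored, and they can be transported along equivariant birational maps. The \emph{weight} of $\mu$ and its \emph{exponent} along a prime divisor $D$ are
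\[ \wt\mu=h\wt\sigma+\sum_j s_j\wt f_j,\qquad a_D(\mu)=h(1+\ord_D\sigma)+\sum_js_j\ord_Df_j. \]
Exponents still make sense if some $f_j$ is a rational eigensection of an equivariant line bundle pulled back from $Y$. We allow this too, and will use it once.

The model $Z$ is \emph{good} for $\mu$ if the zeros and poles of $\sigma$ and of the $f_j$ lie in a simple normal crossing divisor. In that case we put
\begin{equation}\label{eqn:class}
\caE(Z,\mu)=\Ell(TZ)\prod_D\frac{D\,\delta(D,a_D(\mu))}{D\,\delta(D,h)}\in\hH_T(Z).
\end{equation}
This is defined when no exponent lies in $\Gamma$. Disjoint divisors with the same exponent may be treated as a single $D$. If the exponents are regarded as independent variables, then
\begin{equation}\label{eqn:adjunction}
\Res_{a_D=\omega}\caE(Z)=\iota_*\bigl(e^{-\ho D}\,\caE(D)\bigr),
\end{equation}
where $\iota:D\to Z$ is the inclusion and $\caE(D)$ is formed with exponent $a_{D'}$ along $D\cap D'$. Indeed, $\Ell(TZ)|_D=\Ell(TD)\cdot D\delta(D,h)$.

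Letting $s=(s_j)$ vary gives a family $\mu_s$. We call it \emph{convergent} if there is $r\in\Q^k$ such that all the numbers $a_D(\mu_{hr})/h$ on a good model $Z$ are positive. This says that the pair $(Z,\sum_D(1-a_D/h)D)$ is Kawamata log terminal, so it does not depend on the good model within a birational class over $Y$.

\begin{theorem}[Borisov--Libgober, Waelder]\label{thm:change}
Let $Z$ and $Z'$ be models which are equivariantly birational over $Y$, and good for a convergent family $\mu_s$. Then $\pi_*\caE(Z,\mu_s)=\pi'_*\caE(Z',\mu_s)$, as meromorphic functions of $s$.
\end{theorem}

The published statement is that the class \eqref{eqn:class} is preserved by pushforward along a crepant birational morphism of smooth projective Kawamata log terminal pairs with simple normal crossings. See \cite[\S3]{BL05}, and \cite{Waelder} or \cite[\S2]{RW} for the equivariant version. To deduce the form above, dominate $Z$ and $Z'$ by a third good model. The statement applies to its maps to $Z$ and to $Z'$ after equivariant compactification, giving exponent $h$ to the new divisors of the target, and we then restrict back. This proves equality at $s=hr$ for the rational points $r$ of a nonempty open subset of $\mathbb{R}^k$, and such points determine a meromorphic function.

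\subsection{The elliptic class of an orbit}
The $K$-orbits on $G/B$ correspond to the $B$-orbits on $G/K$ by $KgB\leftrightarrow Bg^{-1}K$, and $H_K^*(G/B)=H_T^*(G/K)$. We work with $B$-orbits. From now on, $M$ is either $G/K$ or a linear representation of $G$. In both cases $M$ is smooth and affine, and $W$ acts on $\hH_T(M)$ and fixes $\Ell(TM)$.

Roots are not zero divisors in $\hH_T(M)$, and we invert them when convenient. This is clear for a representation. For $G/K$, let $S=(T\cap K)^0$. It is a maximal torus of $K$ whose centralizer in $G$ is $T$. The ring $H_K^*(G/B)$ embeds in $\bigoplus_{w\in W}H_S^*(\mathrm{pt})$ by restriction to the points $wB$ (see \cite[\S1]{Wyser}), and a root $\ga$ restricts to $w\ga|_S\ne0$.

Let $O\subset M$ be a $B$-orbit, with closure $Y$. Let $\Lambda(O)$ be the lattice of characters of $B$ which are trivial on the stabilizer $B_x$ of a point $x\in O$. For $\chi\in\Lambda(O)$ there is a $B$-eigenfunction $f_\chi$ on $O$ of weight $\chi$, unique up to a scalar. Every invertible function on $O$ is of this form, since the same is true on $B$. The character of $B_x$ on $\det T_xO$ is trivial on $B_x\cap U$, so it extends to $B$. Hence $O$ has a nowhere vanishing form $\sigma_O$ of top degree which is a $B$-eigenvector. Consider the affine space
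\[ \fra_O=h(\rho+\wt\sigma_O)+\Lambda(O)\otimes\C\ \subset\ \frt^*. \]
For each $\gl\in\fra_O$ there is a unique density $\mu_\gl=\sigma_O^h\prod_jf_{\chi_j}^{s_j}$ of weight $\gl-h\rho$.

By a \emph{log resolution} of $Y$ we mean a $B$-equivariant model $Z\to Y$ which is an isomorphism over $O$, and in which the complement of $O$ is a simple normal crossing divisor. The ideal of $Y\setminus O$ in $\C[Y]$ contains some $f_\chi$, by the Lie--Kolchin theorem. This function vanishes along every component of $Z\setminus O$, so the family $\mu_\gl$ is convergent.

\begin{definition}
The \emph{elliptic class} of $O$ is the meromorphic function
\[ E_O(\gl)=\Ell(TM)^{-1}\,\pi_*\caE(Z,\mu_\gl)\in\hH_T(M),\qquad\gl\in\fra_O, \]
where $Z$ is any good model birational to $Y$.
\end{definition}

At the rational Kawamata log terminal values of $\gl/h$, the product $E_O(\gl)\Ell(TM)$ is the Borisov--Libgober class of the normalization of $Y$, with boundary $\sum(1-a_D/h)D$. For $M=G/K$, multiplying instead by $\Ell(T(G/B))$ gives the class of the corresponding $K$-orbit closure on $G/B$.

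For a character $\chi$ of $T$ and $\omega\in\Gamma$, define a translation operator on functions of $\gl$ by
\[ (\sT_\chi^\omega F)(\gl)=e^{\ho\chi}F(\gl+\omega\chi). \]
Let $T_y$ denote the equivariant, unnormalized motivic Hirzebruch class \cite{BSY}. On smooth varieties it is given by the series $x(1+ye^{-x})/(1-e^{-x})$.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item $E_O(\gl)=[Y]+(\text{terms of higher degree})$.
\item $\sT^\omega_\chi E_O=E_O$ for all $\chi\in\Lambda(O)$ and $\omega\in\Gamma$.
\item If $f_\chi$ is regular on $Y$ and vanishes on $Y\setminus O$, and $y=-e^{-h}$, then
\[ \lim_{t\to+\infty}\ \lim_{q\to0}E_O(\gl-t\chi)=(1+y)^{\codim O}\,\frac{T_y(O\to M)}{T_y(M)}. \]
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is clear. Part (2) follows from \eqref{eqn:theta}, because $\sum_D\ord_D(f_\chi)D=\chi$. For (3), take a log resolution. As $q\to0$, the series $x\delta(x,h)$ tends to $(1+y)^{-1}$ times the series of $T_y$. If then $\operatorname{Re}a_D\to-\infty$, the factor of $D$ in \eqref{eqn:class} tends to
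\[ 1-\frac{1-e^{-D}}{1+ye^{-D}}. \]
Expanding the product over the components of $Z\setminus O$ gives the inclusion--exclusion formula for $(1+y)^{-\dim O}\,T_y(O\to Z)$.
\end{proof}

\subsection{Closed Orbits}
If $O\subset G/K$ is closed, we may take $Z=O$, and there are no divisors. The self-intersection formula then gives the following.

\begin{prop}\label{prop:closed}
If $O\subset G/K$ is closed, then $E_O$ does not depend on $\gl$. Its restriction to $wB$ is zero unless $wB$ lies in the corresponding $K$-orbit. In that case the restriction is $\prod_\nu\delta(\nu,h)^{-1}$, where $\nu$ runs over the weights of $S$ on $\frg/(\frk+\operatorname{Ad}(w)\frb)$.
\end{prop}

\subsection{Other Orbits}\label{ssec:other}
For a simple root $\ga$, define
\[ (\sC_\ga F)(\gl)=\delta(\ga,\gl_\ga)\,F(s_\ga\gl)+\delta(-\ga,h)\,s_\ga\bigl(F(s_\ga\gl)\bigr). \]
In the last term, the outer $s_\ga$ acts on cohomology. The leading part of $\sC_\ga$ is the usual divided difference. From \eqref{eqn:theta} one checks directly that
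\begin{equation}\label{eqn:relations}
\sC_\ga^2=\wp(h)-\wp(\gl_\ga),\qquad\sC_\ga\sT_\chi^\omega=\sT^\omega_{s_\ga\chi}\sC_\ga,\qquad\sC_\ga\, g(\gl)=g(s_\ga\gl)\,\sC_\ga
\end{equation}
for scalar functions $g$. Thus $\sC_\ga$ is invertible whenever $\gl_\ga$ is not constant on the domain, and $\sC_\ga^{-1}$ obeys the same two commutation rules.

Let $Z$ be a log resolution of $\overline O$. The variety $\widetilde Z=P_\ga\times^BZ$ maps to $M$ by $\widetilde\pi[p,y]=p\,\pi(y)$. It is the disjoint union of the fiber $Z_0=B\times^BZ$ and the chart $\{[n_\ga(u),y]\}\cong\C\times Z$. On this chart consider the density $\widetilde\mu_\gl=(du)^h\mu_\gl$.

\begin{lemma}\label{lem:induction}
The density $\widetilde\mu_\gl$ has weight $s_\ga\gl-h\rho$. The model $\widetilde Z$ is good for it, with exponent $a_D(\mu_\gl)$ along $P_\ga\times^BD$ and exponent $-\gl_\ga$ along $Z_0$. If no exponent lies in $\Gamma$, then
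\[ \widetilde\pi_*\caE(\widetilde Z,\widetilde\mu_\gl)=\Ell(TM)\,(\sC_\ga E_O)(s_\ga\gl). \]
\end{lemma}
\begin{proof}
An element $t\in T$ acts on the chart by $(u,y)\mapsto(\ga(t)^{-1}u,s_\ga(t)y)$. So the weight is $s_\ga(\gl-h\rho)-h\ga=s_\ga\gl-h\rho$. With $u'=1/u$ we have
\[ n_\ga(u)=\begin{pmatrix}1&u'\\0&1\end{pmatrix}b,\qquad b\in\ga^\vee(u')U. \]
In the coordinates $(u',by)$ near $Z_0$, a $B$-eigenvector of weight $\chi$ acquires the factor $(u')^{-\chi_\ga}$, and $du=-du'/(u')^2$. Hence the exponent along $Z_0$ is $-h-(\gl-h\rho)_\ga=-\gl_\ga$. The other exponents are visible in the chart.

Finally, factor $\widetilde\pi$ through $P_\ga/B\times M$, and integrate over $P_\ga/B$ by localization. The fixed points $B$ and $s_\ga B$ have tangent weights $\ga$ and $-\ga$. They contribute $\delta(\ga,-\gl_\ga)\pi_*\caE(Z,\mu_\gl)$ and $\delta(-\ga,h)s_\ga\pi_*\caE(Z,\mu_\gl)$, respectively.
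\end{proof}

Write $O'\xrightarrow{\ga}O$ if $(u,y)\mapsto n_\ga(u)y$ is an isomorphism from $\C\times O'$ onto $O$. The following is the argument of \cite{RW}, in our setting.

\begin{prop}\label{prop:complex}
If $O'\xrightarrow{\ga}O$, then $\Lambda(O)=s_\ga\Lambda(O')$, $\fra_O=s_\ga\fra_{O'}$, and $E_O=\sC_\ga E_{O'}$.
\end{prop}
\begin{proof}
The varieties $O'$ and $\C\times O'$ have the same invertible functions, and we may take $\sigma_O=du\wedge\sigma_{O'}$. Hence the densities $\widetilde\mu_\gl$ induced from $O'$ are exactly the densities $\mu_{s_\ga\gl}$ of $O$. Now apply Lemma \ref{lem:induction}.
\end{proof}

For $M=G/K$ we use the following standard facts \cite{Springer}, \cite[\S\S1--4]{RS}. Each $B$-orbit $O$ contains a point $x=gK$ such that $T$ is stable under $\theta_x=\operatorname{Int}(g)\circ\theta\circ\operatorname{Int}(g)^{-1}$. The involution $\theta_O=\theta_x|_T$ depends only on $O$. The stabilizer of $x$ in $G$ is $K_x=gKg^{-1}$, and $B_x=T_xU_x$. Thus $\Lambda(O)$ is the character lattice of $T/T_x$, and $\fra_O$ consists of those $\gl$ for which $\gl-h\rho$ restricts on $\frt_x$ to $h$ times the character of $\det(\frb/\frb_x)$.

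A simple root $\ga$ is a \emph{descent} of $O$ if $\theta_O\ga$ is negative. It is \emph{real} if $\theta_O\ga=-\ga$, and \emph{complex} otherwise. For a complex descent there is a unique orbit $O'$ with $O'\xrightarrow{\ga}O$, and it has $\theta_{O'}=s_\ga\theta_Os_\ga$. For a real descent, the $B$-orbits in $P_\ga O\setminus O$ have involution $s_\ga\theta_O$.

\section{Orbits Whose Descents Are All Real}

Throughout this section, until Theorem \ref{thm:main}, $O\subset G/K$ is an orbit with no complex descent. Let $Y$ be its closure, $x\in O$ a point as above, and $\Lambda=\Lambda(O)$. Let $J$ be the set of descents of $O$, and let $\Phi_J$, $W_J$ and $P_J\supset B$ be the associated root system, Weyl group and parabolic subgroup. We say that $\ga\in J$ has \emph{type I} if $\ga\in\Lambda$, and \emph{type II} otherwise.

\subsection{The boundary}

\begin{prop}\label{prop:geometry}
We have $Y=P_Jx$. In particular $Y$ is smooth, and $O$ is closed if $J$ is empty. For $\ga\in J$ let $Y_\ga=P_\ga x$, and let $D_\ga$ be the closure of $Y_\ga\setminus O$.
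\begin{enumerate}
\item We have $2\ga\in\Lambda$ and $\{\chi_\ga\mid\chi\in\Lambda\}=2\Z$. Hence $\Lambda$ and $\fra_O$ are $W_J$-stable, and the coroots of $J$ are linearly independent on $\Lambda$.
\item There are a character $\kappa$ with $\kappa\pm\ga\in\Lambda$ and a morphism $\varphi=(\varphi_{ij})$ from $Y_\ga$ to the invertible symmetric $2\times2$ matrices, such that $\varphi(gy)=g\varphi(y)g^t$ for $g\in G_\ga$, and $\varphi_{11},\varphi_{12},\varphi_{22}$ have weights $\kappa+\ga,\kappa,\kappa-\ga$. In type I, $\kappa=0$ and $\det\varphi=1$.
\item $Y_\ga\setminus O$ is the smooth reduced divisor $\varphi_{11}=0$. Its components are two $B$-orbits $O_\ga^+,O_\ga^-$ in type I, and one orbit $O_\ga^+=O_\ga^-$ in type II.
\item $Y\setminus O=\bigcup_{\ga\in J}D_\ga$ and $Y\setminus Y_\ga=\bigcup_{\ga'\ne\ga}D_{\ga'}$. For $\chi\in\Lambda$ we have $\dv f_\chi=\frac12\sum_{\ga\in J}\chi_\ga D_\ga$.
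\end{enumerate}
\end{prop}
\begin{proof}
The involution $\theta_O$ negates $J$ and sends the other simple roots to positive roots. So $P_J$ is $\theta_x$-stable. It therefore contains a $\theta_x$-stable Borel subgroup, whose $K_x$-orbit in the flag variety is closed. Hence $P_Jx$ is closed. If $e_\gb$ is a root vector with $\gb\in\Phi_J^+$, then $e_\gb+\theta_xe_\gb\in\frk_x$ and $\theta_xe_\gb\in\frb$. Thus $\frp_J\subset\frb+\frk_x$, and $O$ is open in $P_Jx$.

(1) The character $2\ga=\ga-\theta_O\ga$ is trivial on $T_x$. The involution $\theta_x$ preserves $G_\ga$ and inverts its diagonal torus. After changing the identification of $G_\ga$ with $SL(2,\C)$ by a diagonal conjugation, it is the inverse transpose. Its fixed group $SO(2,\C)$ is connected, so it lies in $K_x$. It follows that $\ga^\vee:\C^\times\to T/T_x$ has kernel $\{\pm1\}$, which proves (1).

(2) Let $P_\ga=L_\ga N_\ga$ be the Levi decomposition with $T\subset L_\ga$. Both factors of $P_\ga\cap\theta_xP_\ga=L_\ga(N_\ga\cap\theta_xN_\ga)$ are $\theta_x$-stable, and the fixed group of the second is connected. Hence $(P_\ga)_x=(L_\ga)_x(N_\ga)_x$. The group $(L_\ga)_x$ normalizes $SO(2,\C)$, whose normalizer in $L_\ga$ lies in $T\cdot SO(2,\C)$. Therefore
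\begin{equation}\label{eqn:stabilizer}
(P_\ga)_x=T_x\cdot SO(2,\C)\cdot(N_\ga)_x.
\end{equation}
Choose $\eta\in\Lambda$ with $\eta_\ga=2$, taking $\eta=\ga$ in type I. Then $\kappa=\eta-\ga$ is a character of $P_\ga$. Let $P_\ga$ act on symmetric $2\times2$ matrices through the adjoint representation of $L_\ga$ on $\operatorname{Lie}G_\ga$, twisted by $\kappa$. By \eqref{eqn:stabilizer}, the identity matrix is fixed by $(P_\ga)_x$. Its orbit map is the required $\varphi$.

(3) The $B$-orbits in $Y_\ga$ correspond to the orbits of $(P_\ga)_x$ on $\PP^1$. The group $SO(2,\C)$ fixes the two isotropic points and is transitive on their complement. The group $T_x$ exchanges these two points exactly when $\ga$ is nontrivial on it. Finally, $\varphi_{11}$ has nonzero differential along $G_\ga$-orbits at its zeros, because $\varphi_{12}\neq0$ there.

(4) The orbit $O$ is affine, and so is $Y_\ga=L_\ga\times^{(L_\ga)_x}N_\ga/(N_\ga)_x$. Their complements in $Y$ therefore have pure codimension one. A component $D$ of $Y\setminus O$ is not stable under $P_J$, hence not under some $P_\ga$ with $\ga\in J$. Then $P_\ga D=Y$, so $D$ meets $Y_\ga$ and is a component of $D_\ga$. For $\chi\in\Lambda$, the character $\chi-\frac12\chi_\ga\eta$ extends to $P_\ga$ and is trivial on \eqref{eqn:stabilizer}. So $f_\chi/\varphi_{11}^{\chi_\ga/2}$ is invertible on $Y_\ga$, and $\ord_Df_\chi=\frac12\chi_\ga$. By (1), distinct $D_\ga$ have no common component. The assertions follow.
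\end{proof}

The boundary is a smooth divisor on $\bigcup_\ga Y_\ga$. We fix a log resolution $\pi:Z\to Y$ which is an isomorphism over this open set. For a component $D$ of $Z\setminus O$, the linear part of the affine function $\gl\mapsto a_D(\mu_\gl)$ is
\begin{equation}\label{eqn:linear-part}
\tfrac12\sum_{\ga\in J}m_\ga\,\ga^\vee,\qquad m_\ga=\ord_D(\pi^*D_\ga)\ge0,
\end{equation}
and some $m_\ga$ is positive. If only one is, then $\pi(D)$ meets $Y_\ga$, so $D$ is the strict transform $D_\ga^\pm$ of $\overline{O_\ga^\pm}$. In type I, the divisors $D_\ga^+$ and $D_\ga^-$ are disjoint. Indeed, a general point of their intersection would lie on no third component of $Z\setminus O$, so it would map to $Y_\ga$, where $O^+_\ga$ and $O^-_\ga$ are closed and disjoint.

We need a notation for residues. For $\gb\in\Phi_J^+$, a \emph{$\gb$-family} is a collection of meromorphic functions, one on each hyperplane $\{\gl_\gb=c\}$ of $\fra_O$. The operators $\sT_\chi^\omega$, for $\chi$ a character in $\Lambda\otimes\Q$, act on $\gb$-families. If $F$ has at most simple poles along these hyperplanes, then $\Res_\gb F$ is the $\gb$-family
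\[ \tfrac12(\gl_\gb-c)F\big|_{\gl_\gb=c}\qquad(c\in\C). \]
Suppose that an orbit $O'$ satisfies, for some integer $\ell=\ell(O')$,
\begin{equation}\label{eqn:hyperplane}
\fra_{O'}=\{\gl\in\fra_O\mid\gl_\gb=-\ell h\},\qquad\Lambda(O')\supset\{\chi\in\Lambda\mid\chi_\gb=0\}.
\end{equation}
By Propositions \ref{prop:basic}(2) and \ref{prop:geometry}(1), $E_{O'}$ then extends uniquely to a $\gb$-family $\widetilde E_{O'}$ which is invariant under all $\sT^\omega_\chi$ with $\chi\in\Lambda$, and which vanishes unless $c\in-\ell h+2\Gamma$.

\begin{lemma}\label{lem:simple-residue}
Let $\ga\in J$. The orbits $O_\ga^\pm$ satisfy \eqref{eqn:hyperplane} with $\gb=\ga$, for some integers $\ell_\pm$, and the exponent of $\mu_\gl$ along $D_\ga^\pm$ is $\frac12(\gl_\ga+\ell_\pm h)$. The class $E_O$ has at most simple poles along the hyperplanes $\gl_\ga=c$, and
\[ \Res_\ga E_O=\sum_{O'\in\{O_\ga^+,O_\ga^-\}}\widetilde E_{O'}, \]
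where the sum has one term in type II.
\end{lemma}
\begin{proof}
Let $O'=O^\pm_\ga$ and $D=D^\pm_\ga$. Multiplying $\sigma_O$ by a power of $\varphi_{11}$, we may assume that it has a simple pole along $D$. Write $\mu_\gl=\sigma_O^h\varphi_{11}^{s_0}\prod_jf_{\chi_j}^{s_j}$, where the $\chi_j$ are a basis of $\{\chi\in\Lambda\mid\chi_\ga=0\}$. Then $a_D=s_0=\frac12(\gl_\ga+\ell h)$ with $\ell=-(\rho+\wt\sigma_O)_\ga\in\Z$.

The Poincar\'e residue of $\sigma_O$ and the restrictions of the $f_{\chi_j}$ are nonzero $B$-eigenvectors on $O'$, of unchanged weights. Hence the hyperplane $s_0=0$ lies in $\fra_{O'}$. The two are equal, because $\theta_{O'}=s_\ga\theta_O$ gives $\dim\fra_{O'}=\dim\fra_O-1$. This proves \eqref{eqn:hyperplane}. For $\gl$ on this hyperplane, $D$ is a good model for the density of $O'$, with exponent $a_{D'}(\mu_\gl)$ along $D\cap D'$.

By \eqref{eqn:linear-part}, the exponents of all components of $Z\setminus O$ other than $D_\ga^\pm$ are nonconstant on each hyperplane $\gl_\ga=c$. Since $D_\ga^+$ and $D_\ga^-$ are equal or disjoint, the poles along these hyperplanes are simple, and occur only for $c\in-\ell_\pm h+2\Gamma$. The residues are given by \eqref{eqn:adjunction} and Proposition \ref{prop:basic}(2).
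\end{proof}

\subsection{A functional equation}
To reach the remaining poles we need an auxiliary symmetry of $E_O$. For $\omega\in\Gamma$ put
\begin{equation}\label{eqn:c}
c_\omega(z)=\frac12\left(\zeta\Bigl(\frac{z+h}2\Bigr)+\zeta\Bigl(\frac{\omega-z}2\Bigr)+\zeta\Bigl(\frac{h-\omega}2\Bigr)-\zeta(h)\right).
\end{equation}
This depends only on $z$ and $\omega$ modulo $2\Gamma$.

\begin{lemma}\label{lem:conic}
Let $Z_1$ be a model with a density $\mu$ and a nonzero rational function $\Delta$ of weight $2\kappa$, where $\kappa$ is a character. Assume that their zeros and poles lie in a simple normal crossing divisor $\partial Z_1$, and that the components $R_1,\dots,R_k$ along which $\Delta$ has odd order are pairwise disjoint. Let $v$ be a coordinate of weight $\kappa$ on $\PP^1$, and let
\[ \nu=(v^2-\Delta)^{(z-h)/2}\,\Delta^{-z/2}\,(dv)^h\,\mu. \]
There is a model $p:Z_2\to Z_1$, birational to $\PP^1\times Z_1$ over $Z_1$, on which $p^{-1}(\partial Z_1)$ and the divisors $v^2=\Delta$ and $v=\infty$ have simple normal crossings, and such that
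\[ p_*\caE(Z_2,\nu)=\sum_{\omega\in\Omega}c_\omega(z)\,e^{\ho\kappa}\,\caE(Z_1,\mu\Delta^{\omega/2}) \]
whenever no exponent of $\nu$ on $Z_2$ lies in $\Gamma$.
\end{lemma}
\begin{proof}
Write $\dv\Delta=R+2N$ with $R=\sum R_j$. Locally $\Delta=g^2r$, where $g$ and $r$ are equations of $N$ and $R$. Then $w=v/g$ is a fiber coordinate on an equivariant line bundle $\caL$, with $\caL^2\cong\caO(R)$ and $c_1(\caL)=\kappa-N=R/2$. On the projective completion of $\caL$ we have
\[ \nu=(w^2-r)^{(z-h)/2}\,r^{-z/2}\,(dw)^h\,\mu. \]
Blow up the locus $w=r=0$, with exceptional divisor $A_1$. Then blow up the common intersection of $A_1$ and the strict transforms of $r=0$ and $w^2=r$, with exceptional divisor $A_2$. This gives $Z_2$. Let $A_0$ be the strict transform of $r=0$. The exponents along $w^2=r$ and $w=\infty$ are $(z+h)/2$ and $-z$. Over a component $R_j$ along which $\mu$ has exponent $a_j$, the exponents along $A_0,A_1,A_2$ are
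\begin{equation}\label{eqn:three}
a_j-z/2,\qquad a_j+h/2,\qquad 2a_j.
\end{equation}
The other components of $\partial Z_1$ pull back with unchanged exponents.

Let $\Theta$ be the pushforward to $Z_1$ of $\Ell(TZ_2-p^*TZ_1)$ times the factors in \eqref{eqn:class} of the two horizontal divisors and of $A_0,A_1,A_2$. By the projection formula and \eqref{eqn:theta}, it suffices to prove that
\begin{equation}\label{eqn:universal}
\Theta=\sum_{\omega\in\Omega}c_\omega(z)\prod_{j=1}^ke^{\ho R_j/2}\,\frac{R_j\,\delta(R_j,a_j+\omega/2)}{R_j\,\delta(R_j,h)}.
\end{equation}
We may assume $k\ge1$, by allowing $R_1$ to be empty. Let $Z_{\mathrm u}\subset\C^k$ be the set of points with at most one zero coordinate. The group $T'=\{(t,t_1,\dots,t_k)\mid t^2=t_1\cdots t_k\}$ acts on it through the $t_j$. The bundles $\caL$ and $\caO(R_j)$, with the canonical sections of the latter, define a smooth morphism from $Z_1$ to the quotient stack $[Z_{\mathrm u}/T']$, and the whole construction is pulled back along it. So it is enough to prove \eqref{eqn:universal} in
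\[ \hH_{T'}(Z_{\mathrm u})=\C[[R_1,\dots,R_k]]/(R_iR_j\mid i\ne j). \]
An element of this ring is determined by its specializations in which all but one of the $R_j$ are zero. We are thus reduced to the case where $Z_1=\C$, with a one-dimensional torus acting with weight $2\xi$ on $r$ and weight $\xi$ on $w$.

In this case fix a general $z$, and regard $F=p_*\caE(Z_2,\nu)\in\C[[\xi]]$ as a function of $a=a_1$. It satisfies $F(a+\omega)=e^{-2\ho\xi}F(a)$. By \eqref{eqn:three} its poles are simple, and modulo $\Gamma$ they lie among $z/2$, $-h/2$ and $-\omega/2$ ($\omega\in\Omega$). By \eqref{eqn:adjunction}, each residue is $2\xi$ times an integral over one of the projective lines $A_0,A_1,A_2$.
\begin{itemize}
\item The line $A_0$ meets only $A_2$ and $w=\infty$. At $a=z/2$ the integral is $\delta(\xi,z)+\delta(-\xi,-z)=0$.
\item The line $A_1$ meets only $A_2$. At $a=-h/2$ the integral is $\delta(\xi,-h)+\delta(-\xi,h)=0$.
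\item The line $A_2$ is pointwise fixed, and its normal bundle has class $\xi-[\mathrm{pt}]$. It meets three divisors, whose exponents at $a=-\omega/2$ are $(z+h)/2$, $-(z+\omega)/2$ and $(h-\omega)/2$. Including the factor $\frac12$ which comes from its own exponent $2a$, we obtain
\[ \tfrac12e^{\ho\xi}\Bigl(\zeta\bigl(\tfrac{z+h}2\bigr)+\zeta\bigl(-\tfrac{z+\omega}2\bigr)+\zeta\bigl(\tfrac{h-\omega}2\bigr)-\zeta(h)-\ho\Bigr)=e^{\ho\xi}c_\omega(z). \]
\end{itemize}
Lemma \ref{lem:interpolation} now gives $F(a)=\sum_\omega c_\omega(z)e^{\ho\xi}\,2\xi\,\delta(2\xi,a+\omega/2)$, which is \eqref{eqn:universal}.
\end{proof}

For $\ga\in J$ and $\gb\in\Phi_J$, define an operator
\[
\sR^\ga_\gb=\begin{cases}
\zeta\bigl(\frac{\gl_\gb+\ell_+h}2\bigr)+\zeta\bigl(\frac{\gl_\gb+\ell_-h}2\bigr)-\zeta(\gl_\gb)-\zeta(h)&\text{if $\ga$ has type I,}\\[4pt]
\sum_{\omega\in\Omega}c_\omega(\gl_\gb)\,\sT_\gb^\omega&\text{if $\ga$ has type II.}
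\end{cases}
\]
Here $\ell_\pm$ are the integers attached to $\ga$ in Lemma \ref{lem:simple-residue}.

\begin{prop}\label{prop:functional}
Let $\ga\in J$. Then $\ell_++\ell_-=2$, and
\begin{equation}\label{eqn:functional}
\sC_\ga E_O=\sR^\ga_{-\ga}E_O,\qquad\text{equivalently}\qquad E_O=\sR^\ga_\ga\,\sC_\ga^{-1}E_O.
\end{equation}
\end{prop}
\begin{proof}
The two equations are equivalent by \eqref{eqn:relations}. Put $P=P_\ga$ and $z=-\gl_\ga$. By Lemma \ref{lem:induction}, the class $\Ell(TM)(\sC_\ga E_O)(\gl)$ is the pushforward of $\caE(P\times^BZ,\nu)$, where $\nu=\widetilde\mu_{s_\ga\gl}$. This density has weight $\gl-h\rho$. Its exponent along $Z_0$ is $-z$, and its exponent along $P\times^BD^\pm_\ga$ is $a_\pm=\frac12(z+\ell_\pm h)$.

As $Y$ is $P$-stable, we can identify $P\times^BY$ with $\PP^1\times Y$, by $[n_\ga(u),y']\mapsto(u,y)$ with $y=n_\ga(u)y'$. Writing $\varphi_{ij}$ for $\varphi_{ij}(y)$, we have
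\[ \varphi_{11}(y')=\varphi_{11}u^2-2\varphi_{12}u+\varphi_{22}=\frac{v^2-\Delta}{\varphi_{11}},\qquad v=\varphi_{11}u-\varphi_{12},\quad\Delta=-\det\varphi. \]
Over $O$, the function $v$ is a fiber coordinate of weight $\kappa$, and $\Delta$ is invertible of weight $2\kappa$. On $\C\times O$, the constituents of $\nu$ have zeros and poles only along $v^2=\Delta$. Since invertible functions on $\C\times O$ come from $O$, there is $\gl'\in\fra_O$ such that
\[
\nu=\begin{cases}
(v-i)^{a_+-h}(v+i)^{a_--h}(dv)^h\mu_{\gl'}&\text{in type I, where $\Delta=-1$,}\\
(v^2-\Delta)^{a_+-h}\Delta^{-z/2}(dv)^h\mu_{\gl'}&\text{in type II,}
\end{cases}
\]
with a suitable labelling of the two orbits in type I. In both cases the exponent along $v=\infty$ is $h-a_+-a_-$. As this equals $-z$, we get $\ell_++\ell_-=2$. Comparing weights then gives $\gl'=\gl$.

Suppose that $\ga$ has type II, so that $a_+=(z+h)/2$. The family $\nu$ is convergent. To see this, start from a rational parameter with $z=-h/2$, where the exponents $-z$ and $a_+$ are $h/2$ and $h/4$. Then add to $\gl$ a large multiple of $h\chi$, where $\chi\in\Lambda$ has $\chi_\ga=0$ and $\chi_{\ga'}>0$ for the other $\ga'\in J$. By \eqref{eqn:linear-part}, all remaining exponents on $P\times^BZ$ become positive multiples of $h$.

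By Theorem \ref{thm:change} we may now change the model. Starting from $Z$, repeatedly blow up the intersection of two components along which $\Delta$ has odd order. Each new divisor has even order, so we arrive at a log resolution $Z_1$ to which Lemma \ref{lem:conic} applies. It gives
\[ \sC_\ga E_O=\sum_{\omega\in\Omega} c_\omega(-\gl_\ga)\,\sT^\omega_\kappa E_O. \]
Since $\kappa+\ga\in\Lambda$, we may replace $\sT_\kappa^\omega$ by $\sT_{-\ga}^\omega$, as required.

Suppose that $\ga$ has type I. The family $\nu$ need not be convergent if $\ell_+\ne\ell_-$, so we enlarge it. On $\PP^1\times Y$, the divisor of $(v-i)/(v+i)$ differs from
\[ P\times^B\overline{O_\ga^+}-P\times^B\overline{O_\ga^-} \]
by the pullback of a divisor supported on $Y\setminus O$. The latter is Cartier, since $Y$ is smooth. So the displayed divisor is that of a rational eigensection $f$ of a line bundle pulled back from $Y$. Both $P\times^BZ$ and $\PP^1\times Z$, the latter with coordinate $v$, are good for the family $\nu f^t$. This family is convergent: choose $t$ so that the exponents $a_\pm\pm t$ are equal, and argue as before. Apply Theorem \ref{thm:change}, and then set $t=0$, which is allowed because no exponent on either model lies identically in $\Gamma$ there. The torus acts trivially on the factor $\PP^1$, and the integral over that factor is $\zeta(a_+)+\zeta(a_-)+\zeta(-z)-\zeta(h)$. This is $\sR^\ga_{-\ga}$.
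\end{proof}

\begin{remark}
Relations of this kind do not determine $E_O$. For the dense orbit of $(SL(2,\C),SO(2,\C))$, one can multiply $E_O$ by $1+\ga^2(\wp(\gl_\ga)-\wp(h))$. This preserves \eqref{eqn:functional}, the leading term, the quasi-periodicity, the value at $\gl_\ga=h$ and the residue at $\gl_\ga=-h$. What is missing is control of all the poles.
\end{remark}

\subsection{Poles and residues}
For each $\gb\in\Phi_J^+$ choose $\ga_0,\ga_1,\dots,\ga_k\in J$ such that
\[ \gb=s_{\ga_1}\cdots s_{\ga_k}\ga_0, \]
where each reflection in turn strictly increases the height. Put $\gb_j=s_{\ga_1}\cdots s_{\ga_{j-1}}\ga_j$ and
\[ \sR(\gb)=\sR^{\ga_1}_{\gb_1}\cdots\sR^{\ga_k}_{\gb_k}. \]
The root $\gb^{(j)}=s_{\ga_{j+1}}\cdots s_{\ga_k}\ga_0$ is positive and pairs negatively with $\ga_j^\vee$. Hence $\ga_j\ne\pm\gb^{(j)}$, and therefore $\gb_j\ne\pm\gb$. In particular, $\sR(\gb)$ acts on $\gb$-families.

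Starting from $O^{(k)}=O_{\ga_0}^\pm$, define orbits $O^{(j)}$ by $O^{(j-1)}\xrightarrow{\ga_j}O^{(j)}$. This is possible because, by descending induction, $O^{(j)}$ has involution $s_{\gb^{(j)}}\theta_O$. That involution sends $\ga_j$ to $-\ga_j$ minus a positive multiple of $\gb^{(j)}$, so $\ga_j$ is a complex descent. Let $\caS(\gb)$ be the set of the one or two orbits $O^{(0)}$ so obtained. They have dimension $\dim O-k-1$. By Proposition \ref{prop:complex} they satisfy \eqref{eqn:hyperplane}, with the integers $\ell_\pm$ of $\ga_0$.

\begin{theorem}\label{thm:poles}
The polar divisor of $E_O$ is reduced, and consists of hyperplanes of the form $\gl_\gb=c$ with $\gb\in\Phi_J^+$. For each such $\gb$,
\[ \Res_\gb E_O=\sum_{O'\in\caS(\gb)}\sR(\gb)\,\widetilde E_{O'}. \]
The term of $O'$ vanishes unless $c\in-\ell(O')h+\Gamma$.
\end{theorem}
\begin{proof}
Let $\Pi$ be the set of nonzero $\varrho\in\sum_{\ga\in J}\Q_{\ge0}\,\ga^\vee$ such that $E_O$ has a pole along some hyperplane $\langle\gl,\varrho\rangle=c$. By \eqref{eqn:class} and \eqref{eqn:linear-part}, every pole of $E_O$ is accounted for in this way.

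Suppose that $\varrho\in\Pi$ is not proportional to a simple coroot. Choose $\ga\in J$ with $\langle\ga,\varrho\rangle>0$. The second equation in \eqref{eqn:functional} writes $E_O(\gl)$ as a combination of the classes $E_O(s_\ga\gl-\omega\ga)$ and their images under $s_\ga$. The coefficients depend on $\gl$ only through $\gl_\ga$, so they are generically regular on each hyperplane $\langle\gl,\varrho\rangle=c$. It follows that $E_O$ also has a pole along a hyperplane $\langle\gl,s_\ga\varrho\rangle=c'$, and so $s_\ga\varrho\in\pm\Pi$. Now $\varrho$ has a positive coefficient on a simple coroot other than $\ga^\vee$, and $s_\ga$ does not change that coefficient. Hence $s_\ga\varrho\in\Pi$, and it has smaller height than $\varrho$. As $W_J$ is finite, repeating this step leads to a multiple of a simple coroot. Thus every element of $\Pi$ is proportional to a coroot of $\Phi_J$.

Now fix $\gb$. Iterating \eqref{eqn:functional} and using \eqref{eqn:relations}, we find
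\[ E_O=\sR(\gb)\,\sC_{\ga_1}^{-1}\cdots\sC_{\ga_k}^{-1}E_O. \]
The coefficients of this operator are singular only along hyperplanes on which some $\gl_{\gb_j}$ is constant, and $\gb_j\ne\pm\gb$. The operator evaluates $E_O$ at points $\gl'$ for which $\gl'_{\ga_0}-\gl_\gb$ is a constant in $\Gamma$. By Lemma \ref{lem:simple-residue}, the poles of $E_O$ along the hyperplanes $\gl_\gb=c$ are therefore simple, and
\[ \Res_\gb E_O=\sR(\gb)\,\sC_{\ga_1}^{-1}\cdots\sC_{\ga_k}^{-1}\Res_{\ga_0}E_O. \]
It remains to note that $\sC_{\ga_1}^{-1}\cdots\sC_{\ga_k}^{-1}\widetilde E_{O^{(k)}}=\widetilde E_{O^{(0)}}$. Both sides are $\gb$-families supported on $c\in-\ell h+2\Gamma$. Both are invariant under the $\sT_\chi^\omega$ with $\chi\in\Lambda$, by \eqref{eqn:relations} and the $W_J$-stability of $\Lambda$. They agree for $c=-\ell h$ by Proposition \ref{prop:complex}, so they are equal. The last assertion holds because $\sR(\gb)$ shifts $c$ only by elements of $\Gamma$.
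\end{proof}

\subsection{The recursion}

\begin{theorem}\label{thm:main}
Let $(G,K)$ be any symmetric pair as in Subsection \ref{ssec:notation}, and let $O$ be any $B$-orbit on $G/K$.
\begin{enumerate}
\item If $O$ has no descent, then it is closed, and $E_O$ is given by Proposition \ref{prop:closed}.
\item If $O$ has a complex descent $\ga$, then $E_O=\sC_\ga E_{O'}$, where $O'\xrightarrow{\ga}O$.
\item Otherwise, let $J$ be the set of descents of $O$. For every $\chi\in\Lambda(O)$,
\begin{equation}\label{eqn:main}
\chi\,E_O(\gl)=\sum_{\substack{\gb\in\Phi_J^+\\ \chi_\gb\ne0}}\frac2{\chi_\gb}\sum_{O'\in\caS(\gb)}\ \sum_t\ \chi\,\delta(\chi,t)\,\bigl(\sR(\gb)\widetilde E_{O'}\bigr)(\gl-t\chi),
\end{equation}
where $t$ runs over the solutions in $\C/\Gamma$ of $\chi_\gb\,t=\gl_\gb+\ell(O')h$.
\end{enumerate}
These rules determine the elliptic classes of all orbits.
\end{theorem}
\begin{proof}
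Parts (1) and (2) are contained in Propositions \ref{prop:geometry}, \ref{prop:closed} and \ref{prop:complex}. For (3), take a general $\gl$ and put $F(u)=E_O(\gl+u\chi)$. By Proposition \ref{prop:basic}(2) we have $F(u+\omega)=e^{-\ho\chi}F(u)$. By Theorem \ref{thm:poles} the poles of $F$ are simple, and lie at the points $u=-t$ with $t$ as in \eqref{eqn:main}. The residue at such a point is $(2/\chi_\gb)(\Res_\gb E_O)(\gl-t\chi)$. Lemma \ref{lem:interpolation}, evaluated at $u=0$, gives \eqref{eqn:main}.

In (2) and (3), all orbits on the right side have smaller dimension than $O$. In (3) we may take $\chi=2\ga$ with $\ga\in J$. This is not a zero divisor, so it can be cancelled. Induction on the dimension finishes the proof.
\end{proof}

\section{Examples}
Let $G=GL(n,\C)$, with $B$ lower triangular and $T$ diagonal. Let $x_1,\dots,x_n$ be the standard characters, and write $\ga_i=x_i-x_{i+1}$, $\sC_i=\sC_{\ga_i}$ and $\gl=\sum\gl_ix_i$. Let $M$ be the space of all symmetric, or all skew-symmetric, $n\times n$ matrices, with the action $g\cdot A=gAg^t$. The entry $u_{ij}$ has weight $x_i+x_j$. The invertible matrices form a copy of $G/K$, with $K=O(n,\C)$ or $K=Sp(n,\C)$.

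The $B$-orbits $O_b$ on this open set are indexed by involutions $b$, without fixed points in the skew-symmetric case. A matrix lies in $O_b$ when its upper left $i\times j$ submatrix has rank $r_b(i,j)$ for all $i,j$ \cite{RS,Wyser}. The closure of $O_b$ in $M$ is defined by the corresponding inequalities \cite{BC,Cher}. We compute the class of $O_b$ in the whole space $M$. It is a power series
\[ \bE_b(x;\gl)\in\C[[x_1,\dots,x_n]], \]
and it restricts to the class of $O_b$ in $G/K$.

The involution of $O_b$ sends $x_i$ to $-x_{b(i)}$. So $\ga_i$ is a descent when $b(i)<b(i+1)$, and it is real when both $i$ and $i+1$ are fixed. For a complex descent we have $O_{s_ibs_i}\xrightarrow{\ga_i}O_b$. If $b$ has no complex descent, then it decreases except between adjacent fixed points. Its fixed points then form an interval, and $b$ is one of the involutions
\[ b_p=(1,n)(2,n-1)\cdots(p,n+1-p). \]
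Thus if $b$ has $p$ transpositions, we can pass from $b$ to $b_p$ by conjugating successively by reflections $s_{i_1},\dots,s_{i_l}$, each in a complex descent. We call $(i_1,\dots,i_l)$ a \emph{reduction} of $b$.

\subsection{$K\cong O(n,\C)$}

\subsubsection{A Formula for the Dense Orbit}
Let $d_k$ denote the $k$th leading principal minor. Write $\Psi_m(x_1,\dots,x_m;a_1,\dots,a_m)$ for the class of the dense orbit in the space of symmetric $m\times m$ matrices, with the density $(\bigwedge du_{ij})^h\prod_kd_k^{a_k-h}$. We set $\Psi_0=1$. On functions of $\gl\in\C^{2m}$, define operators
\[ (\sX_k(u)F)(\gl)=\delta(u,\gl_k-\gl_{k+1})F(\gl)+\sum_{\omega\in\Omega}c_\omega(\gl_k-\gl_{k+1})\,e^{-\ho u}\,F(s_k\gl+\omega\ga_k) \]
and
\[ \sX^{(j)}=\sX_j(y_1+y_j)\,\sX_{j+1}(y_2+y_j)\cdots\sX_{2j-2}(y_{j-1}+y_j). \]
The triangular shape of the next formula is that of the involution pipe dreams of \cite{HMP}.

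\begin{prop}\label{prop:dense}
The series $\Psi_m(y;a)$ is the restriction of
\[ \prod_{1\le i\le j\le m}\delta(y_i+y_j,h)^{-1}\cdot\sX^{(m)}\cdots\sX^{(2)}\prod_{k=1}^m\delta\Bigl(2y_k,\frac{\gl_{2k-1}-\gl_{2k}+h}2\Bigr) \]
to the subspace on which $\gl_k-\gl_{k+1}$ equals $2a_k-h$ for $k\le m$, and equals $h$ for $m<k<2m$. The displayed function is regular at a general point of this subspace, although its individual terms need not be.
\end{prop}
\begin{proof}
Let $E$ be the class of the dense orbit in $GL(2m,\C)/O(2m,\C)$. Here $T_x$ consists of all diagonal sign matrices, so every simple root is real of type II. By Propositions \ref{prop:geometry}(4) and \ref{prop:functional} and Lemma \ref{lem:simple-residue}, the exponent along $d_k=0$ is $\frac12(\gl_k-\gl_{k+1}+h)$.

Let $\mathbf x$ be any ordering of $y_1,\dots,y_m,-y_1,\dots,-y_m$. Consider the symmetric permutation matrix which pairs the position of each $y_i$ with that of $-y_i$. Restriction to this point, and to the $m$-dimensional torus fixing it, is the substitution $x\mapsto\mathbf x$. Denote the image of $E$ by $E|_{\mathbf x}$.

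For $\mathbf x=(y_1,-y_1,\dots,y_m,-y_m)$, the minors $d_{2k}$ are nonzero at this point. The minors $d_{2k-1}$ vanish there, have independent differentials, and have weights $2y_k$. So the boundary has normal crossings nearby, and
\[ E|_{\mathbf x}=\prod_{k=1}^m\delta\Bigl(2y_k,\frac{\gl_{2k-1}-\gl_{2k}+h}2\Bigr)\Big/\delta(2y_k,h). \]
Next, suppose that $\mathbf x$ has $-y_i,y_j$ in positions $k,k+1$. Evaluate the first equation of \eqref{eqn:functional} at $s_k\gl$, use $\sT^\omega_{-\ga_k}E=\sT^\omega_{\ga_k}E$, and restrict to $\mathbf x$. The result is
\[ \delta(y_i+y_j,h)\,E|_{s_k\mathbf x}=\sX_k(y_i+y_j)\,E|_{\mathbf x}. \]
For $j=2,\dots,m$ in turn, move $y_j$ to the left past $-y_{j-1},\dots,-y_1$. This shows that the function in the statement is $E|_{\mathbf x}$ for $\mathbf x=(y_1,\dots,y_m,-y_1,\dots,-y_m)$.

On the given subspace the density does not involve $d_{m+1},\dots,d_{2m-1}$, and $d_{2m}$ is invertible. This subfamily is convergent, as one sees by taking all $a_k=h$, so $E$ is regular at its general point. The projection to the upper left $m\times m$ block is smooth, so we may compute with the pullback of a log resolution of that block. Hence $E=\Psi_m(x_1,\dots,x_m;a)$ on the subspace.
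\end{proof}

\subsubsection{Formulas for the Other Orbits}
Let $m=n-2p$. By Gaussian elimination, the closure of $O_{b_p}$ in $M$ is the linear space on which $u_{ij}=0$ for all $(i,j)$ in
\[ I_p=\{(i,j)\mid i\le p,\ i\le j\le n-i\}. \]
The orbit itself is the open subset where the entries $u_{i,n+1-i}$ ($i\le p$) and the leading principal minors $d'_1,\dots,d'_m$ of the central $m\times m$ block are nonzero. Let $t_i$ and $a_k$ be the exponents along the zero loci of these functions. They are affine coordinates on $\fra_{O_{b_p}}$, namely
\begin{equation}\label{eqn:dictionary}
\begin{split}
\gl=h\rho+h\sum_{\substack{i\le j\\(i,j)\notin I_p}}(x_i+x_j)&+\sum_{i=1}^p(t_i-h)(x_i+x_{n+1-i})\\
&+2\sum_{k=1}^m(a_k-h)(x_{p+1}+\dots+x_{p+k}).
\end{split}
\end{equation}

\begin{theorem}\label{thm:closed-formula}
Let $b\in S_n$ be an involution with $p$ transpositions, and let $(i_1,\dots,i_l)$ be a reduction of $b$. Then $\bE_b=\sC_{i_1}\cdots\sC_{i_l}\bE_{b_p}$, where
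\begin{equation}\label{eqn:bp}
\bE_{b_p}=\Psi_m(x_{p+1},\dots,x_{n-p};a)\prod_{(i,j)\in I_p}\frac1{\delta(x_i+x_j,h)}\ \prod_{i=1}^p\frac{\delta(x_i+x_{n+1-i},t_i)}{\delta(x_i+x_{n+1-i},h)}
\end{equation}
and $\Psi_m$ is given by Proposition \ref{prop:dense}.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{prop:complex}. As a $T$-variety with a density, the closure of $O_{b_p}$ is the product of the central block and of coordinate lines. Its normal weights in $M$ are the $x_i+x_j$ with $(i,j)\in I_p$. This gives \eqref{eqn:bp}.
\end{proof}

\subsubsection{Example}
We have $\Psi_1=\delta(2x_1,a_1)/\delta(2x_1,h)$, and
\begin{multline*}
\Psi_2\prod_{1\le i\le j\le 2}\delta(x_i+x_j,h)=\delta(2x_1,a_1)\,\delta(x_1+x_2,2a_2-h)\,\delta(2x_2,h)\\
+\sum_{\omega\in\Omega}c_\omega(2a_2-h)\,e^{-\ho(x_1+x_2)}\,\delta\Bigl(2x_1,a_1+a_2-\frac{h+\omega}2\Bigr)\,\delta\Bigl(2x_2,a_2+\frac{h-\omega}2\Bigr).
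\end{multline*}
The smallest involution which is not vexillary has $\bE_{(1,2)(3,4)}=\sC_2\sC_1\bE_{(1,4)(2,3)}$.

For comparison, apply \eqref{eqn:main} to the dense orbit of $GL(n,\C)/O(n,\C)$, with $\chi=2x_1$. Only the roots $x_1-x_j=s_{j-1}\cdots s_2\ga_1$ contribute, and $\caS(x_1-x_j)$ consists of the orbit of the transposition $(1,j)$. Omitting the superscripts of the operators $\sR$, which all have type II, we get
\[ 2x_1E_{\mathrm{id}}(\gl)=\sum_{j=2}^n\sum_{\omega\in\Omega}2x_1\,\delta(2x_1,t_{j,\omega})\,\bigl(\sR_{x_{j-1}-x_j}\cdots\sR_{x_2-x_j}\widetilde E_{(1,j)}\bigr)(\gl-2t_{j,\omega}x_1), \]
where $t_{j,\omega}=\frac12(\gl_1-\gl_j+h+\omega)$.

\subsection{$K\cong SO(n,\C)$}
The space $G/SO(n,\C)$ is an unramified double cover of $G/O(n,\C)$. If $b$ has a fixed point, the preimage of $O_b$ is a single orbit, whose class is represented by $\bE_b$. Otherwise $n=2p$, and the preimage consists of two orbits \cite[\S2.2]{Wyser}. Let $e\in H^{2p}_{SO(n,\C)}(\mathrm{pt})$ be the Euler class, denoted $y_1\cdots y_p$ in \cite{Wyser}.

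\begin{prop}\label{prop:SO}
Let $b\in S_{2p}$ have no fixed point, and let $(i_1,\dots,i_l)$ be a reduction of $b$. The classes of the two orbits over $O_b$ are
\[ \frac12\left(\bE_b\pm e\cdot\sC_{i_1}\cdots\sC_{i_l}\frac{\bE_{b_p}}{x_1\cdots x_p}\right). \]
\end{prop}
\begin{proof}
For $b=b_p$ the two orbits are closed. By \cite[\S2.2]{Wyser}, their fundamental classes are the polynomials
\[ \frac12\Bigl(1\pm\frac e{x_1\cdots x_p}\Bigr)\prod_{(i,j)\in I_p}(x_i+x_j). \]
Their normal bundles have Chern roots $x_i+x_j$ for $(i,j)\in I_p$. The classes $x_i+x_{n+1-i}$ vanish on them, because $u_{i,n+1-i}$ is invertible there. Comparison with \eqref{eqn:bp} proves this case. The general case follows from Proposition \ref{prop:complex}, since $W$ fixes $e$.
\end{proof}

\subsection{$K\cong Sp(n,\C)$}
Here $n=2p$, and there are no real descents. The proof of Theorem \ref{thm:closed-formula} applies, with no central block and no diagonal entries.

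\begin{prop}\label{prop:Sp}
In the space of skew-symmetric matrices, for any reduction $(i_1,\dots,i_l)$ of $b$,
\[ \bE_b=\sC_{i_1}\cdots\sC_{i_l}\left(\prod_{i<j\le n-i}\frac1{\delta(x_i+x_j,h)}\ \prod_{i=1}^p\frac{\delta(x_i+x_{n+1-i},t_i)}{\delta(x_i+x_{n+1-i},h)}\right). \]
The coordinates $t_i$ are given by \eqref{eqn:dictionary}, with $m=0$ and with $i<j$ in the first sum.
\end{prop}

\section{$K$-orbit Closures as Universal Degeneracy Loci}
We return to the data $(X,V,F_\bullet,L,\gamma)$ of the introduction. The form $\gamma$ is a section of the bundle $\caM=\operatorname{Sym}^2V^\vee\otimes L$, or of $\caM=\bigwedge^2V^\vee\otimes L$. Using frames adapted to $F_\bullet$, we see that $\caM$ has fiber $M$ and structure group $B/\{\pm1\}$. The transition functions of $L$ are absorbed by scalar matrices. Each $B$-orbit in $M$ thus defines a locally closed subvariety of $\caM$, and $D_b$ is the preimage under $\gamma$ of the closure of the one defined by $O_b$.

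Call $\gamma$ \emph{transverse} if it is transverse to all of these subvarieties. There are finitely many of them, so a general section is transverse when $\caM$ is globally generated.

Let $Z$ be a log resolution of $\overline{O_b}\subset M$, and let $\caZ\to\caM$ be the associated bundle over $X$. By equivariance, a transverse $\gamma$ is transverse to this map, and to its restriction to every intersection of boundary divisors. Hence $Z_X=X\times_\caM\caZ$ is a resolution of $D_b$ with simple normal crossing boundary. The \emph{elliptic class} of $D_b$ is the pushforward to $X$ of the class \eqref{eqn:class} of $Z_X$, formed with the exponents $a_D(\mu_\gl)$.

\begin{theorem}\label{thm:loci}
If $\gamma$ is transverse, then the elliptic class of the locus \eqref{eqn:locus} is
\[ \bE_b(x_1,\dots,x_n;\gl)\cdot\Ell(TX),\qquad x_i=\tfrac12c_1(L)-c_1(F_i/F_{i-1}), \]
with $\bE_b$ as in Theorem \ref{thm:closed-formula} or Proposition \ref{prop:Sp}.

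Suppose in addition that $\gamma$ is symmetric and nondegenerate, that $L$ is trivial, that the structure group of $V$ is reduced to $SO(n,\C)$, and that $b$ has no fixed point. Then $D_b$ is the union of two loci, whose elliptic classes are obtained in the same way from Proposition \ref{prop:SO}, with $e$ the Euler class of $V$.
\end{theorem}
\begin{proof}
The section $\gamma$ defines a pullback map $\hH_T(M)\to H^*(X;\C)$. The entry $u_{ij}$ corresponds to the line bundle $L\otimes(F_i/F_{i-1})^\vee\otimes(F_j/F_{j-1})^\vee$, so $x_i$ is sent to the stated class. By transversality, the virtual bundle $TZ_X-TX$ is the pullback of $TZ-TM$, the boundary divisors of $Z_X$ are the pullbacks of those of $Z$, and pullback commutes with pushforward. Hence the pushforward from $Z_X$, divided by $\Ell(TX)$, is the pullback of $\bE_b$.

In the second situation, the reduction of structure group lifts $\gamma$ to the bundle with fiber $G/SO(n,\C)$. That bundle is \'etale over $\caM$, so the same argument applies to each of the two orbits over $O_b$.
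\end{proof}

The terms of lowest degree in Theorem \ref{thm:loci} are the fundamental classes, which for $\gamma$ nondegenerate and $L$ trivial are the classes computed in \cite{Wyser}. The limit of Proposition \ref{prop:basic}(3) gives, for every involution $b$, the Hirzebruch class of the locus on which all the inequalities in \eqref{eqn:locus} are equalities. When $\gamma$ is nondegenerate, $D_b$ is a disjoint union of such loci, and summing over them gives the Hirzebruch class of $D_b$ with no vexillarity hypothesis.

\begin{thebibliography}{HMP22}

\bibitem[BC12]{BC}
E.~Bagno and Y.~Cherniavsky.
\newblock Congruence $B$-orbits and the Bruhat poset of involutions of the symmetric group.
\newblock {\em Discrete Math.}, 312:1289--1299, 2012.

\bibitem[BL03]{BL03}
L.~Borisov and A.~Libgober.
\newblock Elliptic genera of singular varieties.
\newblock {\em Duke Math. J.}, 116:319--351, 2003.

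\bibitem[BL05]{BL05}
L.~Borisov and A.~Libgober.
\newblock McKay correspondence for elliptic genera.
\newblock {\em Ann. of Math. (2)}, 161:1521--1569, 2005.

\bibitem[BSY10]{BSY}
J.-P. Brasselet, J.~Sch\"urmann, and S.~Yokura.
\newblock Hirzebruch classes and motivic Chern classes for singular spaces.
\newblock {\em J. Topol. Anal.}, 2:1--55, 2010.

\bibitem[Bri01]{Brion}
M.~Brion.
\newblock On orbit closures of spherical subgroups in flag varieties.
\newblock {\em Comment. Math. Helv.}, 76:263--299, 2001.

\bibitem[Che11]{Cher}
Y.~Cherniavsky.
\newblock On involutions of the symmetric group and congruence $B$-orbits of anti-symmetric matrices.
\newblock {\em Internat. J. Algebra Comput.}, 21:841--856, 2011.

\bibitem[HMP22]{HMP}
Z.~Hamaker, E.~Marberg, and B.~Pawlowski.
\newblock Involution pipe dreams.
\newblock {\em Canad. J. Math.}, 74:1310--1346, 2022.

\bibitem[Jeo25]{Jeon}
M.~Jeon.
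\newblock Motivic classes of isotropic degeneracy loci and symmetric orbit closures.
\newblock arXiv:2509.24348.

\bibitem[LV83]{LV}
G.~Lusztig and D.~A. Vogan, Jr.
\newblock Singularities of closures of $K$-orbits on flag manifolds.
\newblock {\em Invent. Math.}, 71:365--379, 1983.

\bibitem[MP20]{MP20}
E.~Marberg and B.~Pawlowski.
\newblock $K$-theory formulas for orthogonal and symplectic orbit closures.
\newblock {\em Adv. Math.}, 372:107299, 2020.

\bibitem[MP26]{MP26}
E.~Marberg and B.~Pawlowski.
\newblock Schubert polynomials and weak order for classical symmetric pairs.
\newblock arXiv:2612.44273.

\bibitem[MW24]{MW}
E.~Marberg and J.~Wen.
\newblock On some Grothendieck expansions.
\newblock arXiv:2412.18963.

\bibitem[PR22]{PR}
S.~Promtapan and R.~Rim\'anyi.
\newblock Characteristic classes of symmetric and skew-symmetric degeneracy loci.
\newblock In {\em Facets of algebraic geometry, Vol.~II}. Cambridge University Press, 2022.

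\bibitem[RS90]{RS}
R.~W. Richardson and T.~A. Springer.
\newblock The Bruhat order on symmetric varieties.
\newblock {\em Geom. Dedicata}, 35:389--436, 1990.

\bibitem[RW20]{RW}
R.~Rim\'anyi and A.~Weber.
\newblock Elliptic classes of Schubert varieties via Bott--Samelson resolution.
\newblock {\em J. Topol.}, 13:1139--1182, 2020.

\bibitem[Sak13]{Sak}
Y.~Sakellaridis.
\newblock Spherical functions on spherical varieties.
\newblock {\em Amer. J. Math.}, 135:1291--1381, 2013.

\bibitem[Spr85]{Springer}
T.~A. Springer.
\newblock Some results on algebraic groups with involutions.
\newblock In {\em Algebraic groups and related topics}, volume~6 of {\em Adv. Stud. Pure Math.}, pages 525--543. North-Holland, 1985.

\bibitem[Wae08]{Waelder}
R.~Waelder.
\newblock Equivariant elliptic genera and local McKay correspondences.
\newblock {\em Asian J. Math.}, 12:251--284, 2008.

\bibitem[Web24]{Weber}
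A.~Weber.
\newblock Link patterns and elliptic Hecke algebra.
\newblock arXiv:2404.08911.

\bibitem[Wys13]{Wyser}
B.~J. Wyser.
\newblock $K$-orbit closures on $G/B$ as universal degeneracy loci for flagged vector bundles with symmetric or skew-symmetric bilinear form.
\newblock {\em Transform. Groups}, 18:557--594, 2013. Section numbers refer to arXiv:1206.6907.

\bibitem[WY17]{WY}
B.~J. Wyser and A.~Yong.
\newblock Polynomials for symmetric orbit closures in the flag variety.
\newblock {\em Transform. Groups}, 22:267--290, 2017.

\end{thebibliography}

\end{document}
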